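\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\diag}{diag}

\title{The Noether number and the small Davenport constant:\\ three counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cziszter, Domokos and Sz\"oll\H osi showed that the Noether number of a group of order less than $32$ exceeds the small Davenport constant, is the same in all non-modular characteristics, and is attained on a multiplicity free representation. None of these statements extends to all finite groups. The Noether number in characteristic zero is determined for an infinite family of groups. It is at most the small Davenport constant, which settles the remaining half of a question of Geroldinger and Grynkiewicz. It is also smaller than the Noether number in the non-modular characteristic $43$. Moreover, a group of order $64$ is found whose Noether number is not attained on any multiplicity free representation.
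\end{abstract}

\section{Introduction}

\subsection{The Noether number}

Let $G$ be a finite group and $\F$ an algebraically closed field whose characteristic does not divide $|G|$. For a finite dimensional $G$-module $V$, let $\beta(S(V)^G)$ be the largest degree in a minimal homogeneous generating system of the invariants of the symmetric algebra $S(V)$. The \emph{Noether number} $\beta(G)$ is the maximum of these degrees over all $V$. It depends on $\F$ only through $p=\mathrm{char}(\F)$, and we write $\beta^p(G)$ when $p$ matters.

Knop \cite{knop} proved that $\beta^p(G)\ge\beta^0(G)$, with equality for almost all $p$, and pointed out the lack of an example with strict inequality. Cziszter, Domokos and Sz\"oll\H osi \cite{CDS} completed the list of Noether numbers for $|G|<32$. They deduced that in this range $\beta(G)$ is strictly monotone on subgroups and factor groups, is independent of $p$, and is attained on a multiplicity free module. Strict monotonicity was then proved for all finite groups in \cite{CD-lower}. Whether the other two properties hold in general was asked in \cite[Sections 4.1 and 4.3]{CDS}. We show that both can fail.

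\subsection{The Davenport constants}

A sequence over $G$ is \emph{product-one free} if no non-empty subsequence has product $1$ in any order. The maximal length of such a sequence is the \emph{small Davenport constant} $\mathsf d(G)$. For abelian $G$ one has $\beta(G)=\mathsf d(G)+1$, see \cite{schmid}. Geroldinger and Grynkiewicz \cite{GG} introduced the large Davenport constant $\mathsf D(G)$ and asked whether
\[\mathsf d(G)+1\le\beta(G)\le\mathsf D(G)\]
holds for every finite group. The second inequality was disproved in \cite{CDS}, where the first was verified for $|G|<32$. Later work includes the Noether numbers of further metacyclic groups \cite{HZ} and the Davenport constants of the groups of order at most $42$ \cite{ACDS}. To our knowledge the first inequality has remained open. We show that it is false as well.

\subsection{Outline of the paper}

The results are stated in Section~\ref{sec:results}, and the Noether numbers are computed in Section~\ref{sec:noether}. After a multilinear reformulation in Section~\ref{sec:free}, the group of order $64$ is treated in Section~\ref{sec:64}. The main tool for the other family is Theorem~\ref{thm:reduction}, which reduces an upper bound for $\beta^0(H\times C_N)$ to a question about $H$ alone. It is combined with a finite calculation for $PGL_2(\F_{23})$ in Sections~\ref{sec:spherical} and~\ref{sec:family}. The required product-one free sequence is given in Section~\ref{sec:davenport}. Section~\ref{sec:open} contains consequences and open questions.

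\section{The groups and their Noether numbers}\label{sec:results}

For primes $n$ and $P\equiv1\pmod n$, let $C_P\rtimes C_n$ be the non-abelian group of order $Pn$.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large prime and let $P\equiv 1\pmod n$ be a prime. For every sufficiently large prime $N$ the group
\[G=PGL_2(\F_{23})\times(C_P\rtimes C_n)\times C_N\]
has order prime to $43$, and
\[\beta^0(G)=24PN+2n+1,\qquad \mathsf d(G)\ge\beta^0(G),\qquad \beta^{43}(G)>\beta^0(G).\]
\end{theorem}

Suppose that $\mathrm{char}(\F)\ne2$, and let $V$ have basis $x_u$, $u\in\F_2^2$. The \emph{two-qubit Pauli group} $\Gamma\le GL(V)$ is generated by the scalar $i=\sqrt{-1}$, the translations $x_u\mapsto x_{u+a}$ and the sign changes $x_u\mapsto(-1)^{a\cdot u}x_u$, where $a\in\F_2^2$. It has order $64$.

\begin{theorem}\label{thm:64}
We have $\beta(\Gamma)=10$, whereas $\beta(S(W)^\Gamma)\le9$ for every multiplicity free $\Gamma$-module $W$.
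\end{theorem}

\section{Noether numbers}\label{sec:noether}

\subsection{Free tensors}\label{sec:free}

Let $V_1,\dots,V_d$ be $G$-modules and $I\subseteq\{1,\dots,d\}$. Let $g^I$ act on $V_1\otimes\dots\otimes V_d$ as $g$ on the factors indexed by $I$ and as the identity on the others. Put
\[e_I=e_I^G=\frac1{|G|}\sum_{g\in G}g^I.\]
A non-zero tensor $v$ is \emph{$G$-free of length $d$} if $e_Iv=0$ for all $I\neq\emptyset$.

The following operations preserve freeness whenever the result is non-zero: contracting a factor with a linear form, merging several factors into one, and applying a $G$-homomorphism to a factor. Thus free tensors can be shortened, and their factors may be assumed irreducible. The next lemma is a multilinear form of the relation between $\beta(G)$ and the top degree of the coinvariants, due to Cziszter and Domokos (see \cite{CD-lower}).

\begin{lemma}\label{lem:free}
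The maximal length of a $G$-free tensor is $\beta(G)-1$.
\end{lemma}

\begin{proof}
If $\beta(S(W)^G)>d$, then the ideal $S(W)^G_+S(W)$ does not contain $S(W)_d$. A non-zero linear form on $S(W)_d$ vanishing on this ideal pulls back to a free tensor in $(W^*)^{\otimes d}$.

Conversely, let $v$ be free of length $d$. Then $\sum_g gv\otimes g\in V_1\otimes\dots\otimes V_d\otimes\F G$ is non-zero, invariant, and killed by $e_I$ for $\emptyset\neq I\subseteq\{1,\dots,d\}$. It defines a non-zero linear form on the multilinear invariants of degree $d+1$ of the dual modules. This form vanishes on any product of two non-constant invariants, because one of the two does not involve the last module. Hence $\beta(G)>d$.
\end{proof}

\subsection{The group of order $64$}\label{sec:64}

We have $\Gamma/\{\pm1\}\cong C_2^5$, and the irreducible $\Gamma$-modules are $V$, $V^*$ and $32$ characters. The choice of $\Gamma$ and of the tensor below was suggested by the theta correspondence over finite fields \cite{AM,MG}, but the proofs do not use it.

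\begin{lemma}\label{lem:64}
We have $\beta(\Gamma)\le10$, and no $\Gamma$-free tensor of length $9$ has a one-dimensional factor.
\end{lemma}

\begin{proof}
Let $-1\in L\le\Gamma$, and suppose that no subgroup of index two in $L$ containing $-1$ has a free tensor of length $d-1$. Let $v$ be $L$-free of length $d$, with irreducible factors. We claim that $-1$ acts non-trivially on each factor and that $d$ is odd.

If $-1$ acts trivially on $V_d$, say, then $V_d$ is a character $\varepsilon$ of order two. For $\emptyset\ne I\subseteq\{1,\dots,d-1\}$ we get $e_I^{\ker\varepsilon}v=e_Iv+e_{I\cup\{d\}}v=0$. Contracting the last factor contradicts the assumption.

If $d$ is even, then the diagonal action of $L$ factors through the elementary abelian group $L/\{\pm1\}$. It commutes with all $e_I$, so we may take $v$ to be an eigenvector, with character $\varepsilon\neq1$. For the same sets $I$ we have $e_I^{\ker\varepsilon}v=e_Iv+e_{\{1,\dots,d\}\setminus I}v=0$, again a contradiction. This proves the claim.

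The subgroups of order $16$ in $\Gamma$ have exponent at most $4$. By \cite[Sections 2 and 3.1]{CDS} their Noether numbers are at most $7$, so they have no free tensor of length $7$. By the claim, the subgroups of order $32$ containing $-1$ have none of length $8$. Now apply the claim to $\Gamma$ with $d=9$ and $d=10$.
\end{proof}

\begin{proposition}\label{prop:E8}
There is a $\Gamma$-free tensor in $V^{\otimes9}$.
\end{proposition}

\begin{proof}
The coordinates of a tensor form a function $f$ on $\F_2^9\times\F_2^9$. Let $E\subset\F_2^9$ consist of the words of even weight, and put $Q(\xi)=\frac12\mathrm{wt}(\xi)\bmod2$. To compute $e_I$, average successively over the scalars, the sign changes and the translations. This shows that $f\neq0$ is free if
\begin{equation}\label{eq:four}
f(\xi,\eta)+f(\xi+\kappa,\eta)+f(\xi,\eta+\kappa)+f(\xi+\kappa,\eta+\kappa)=0
\end{equation}
whenever $0\ne\kappa\in E$ and $Q(\kappa)=\xi\cdot\kappa=\eta\cdot\kappa=0$. Here $\kappa$ is the indicator word of $I$.

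The root lattice $\mathsf A_8$ has index $3$ in $\mathsf E_8$. So $E=\mathsf A_8/2\mathsf A_8=\mathsf E_8/2\mathsf E_8$, with $Q$ induced by $\frac12(\alpha,\alpha)$. The $120$ words with $Q=1$ correspond to the $120$ pairs of opposite roots of $\mathsf E_8$. If $\xi,\eta\in E$ and $Q(\xi)=Q(\eta)=\xi\cdot\eta=1$, lift them to roots $\alpha,\gamma$ with $(\alpha,\gamma)=-1$. This lift is unique up to a common sign. Put $f(\xi,\eta)=\omega(\alpha,\gamma)$, where $\omega$ is a fixed alternating $\F$-valued form on $\mathsf E_8$ which is non-zero on some pair of adjacent simple roots. On all other pairs put $f=0$.

The four pairs in \eqref{eq:four} are either all of the first kind or all of the second. In the first case lift $\xi+\kappa$ to a root $\alpha'$ with $(\alpha',\gamma)=-1$. Since $(\alpha,\alpha')$ is even and $\alpha'\ne\pm\alpha$, we have $(\alpha,\alpha')=0$. Then $\gamma'=-\alpha-\alpha'-\gamma$ is a root lifting $\eta+\kappa$, and $(\alpha,\gamma')=(\alpha',\gamma')=-1$. The left side of \eqref{eq:four} is therefore $\omega(\alpha+\alpha',\gamma+\gamma')=0$.
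\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:64}]
The equality $\beta(\Gamma)=10$ follows from the preceding three statements. For the second assertion we may take $W$ to be the sum of all irreducible modules.

Suppose that there is an indecomposable invariant of degree $10$, homogeneous in each summand. Take an invariant linear form on its multihomogeneous component which is non-zero and vanishes on $(S(W)^\Gamma_+)^2$. It pulls back to a tensor of length $10$ killed by $e_I$ for all proper $I\neq\emptyset$. Contracting any chosen factor suitably gives a free tensor of length $9$. By Lemma~\ref{lem:64} no one-dimensional summand is involved.

So let $S=S(V\oplus V^*)=\F[x_u,y_u\mid u\in\F_2^2]$, where the $y_u$ are dual to the $x_u$. Let $\Lambda$ be the space of $\Gamma$-invariant linear forms on $S_{10}$ vanishing on $(S_+^\Gamma)^2$. We must show that $\Lambda=0$. Suppose that $\lambda(w)\ne0$ for some $\lambda\in\Lambda$ and $w=\prod_ux_u^{p_u}y_u^{q_u}$.

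Invariance under the sign changes forces the four numbers $p_u+q_u$ to have the same parity. Suppose they are even. Then $w$ is a product of five quadratic monomials fixed by the normal subgroup generated by $-1$ and the sign changes. The factor group is $C_2^3$. Expand the five monomials into its eigenvectors. Any four characters of $C_2^3$ have a non-empty subfamily with trivial product, so $w\in S_+^\Gamma S_+$ and $\lambda(w)=0$. Hence all $p_u+q_u$ are odd.

The normalizer of $\Gamma$ in $GL(V)$ acts on $\Lambda$. It contains all permutations of the basis, the matrices $\diag(1,1,1,-1)$ and $\diag(1,i,1,i)$, and the map $x_{(a,b)}\mapsto x_{(a,0)}+(-1)^bx_{(a,1)}$. We have just shown that $\diag(1,1,1,-1)$ acts on $\Lambda$ as $-1$. The last map conjugates it to a transposition, so every transposition acts as $-1$. Therefore the four pairs $(p_u,q_u)$ are distinct.

Furthermore, $\diag(i,-i,1,1)$ is a commutator of $\diag(1,i,1,i)$ and a transposition. So it acts trivially on $\Lambda$, as do its conjugates. Thus $p_u-q_u\bmod4$ is independent of $u$. For a given odd residue of $p-q$ modulo $4$ there is one pair with $p+q=1$, and there are two with $p+q=3$. It follows that $\deg w\ge1+3+3+5=12$, a contradiction.
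\end{proof}

\subsection{Direct products with a large cyclic group}\label{sec:reduction}

In this subsection $\F=\C$. Let $H$ be a finite group with a cyclic subgroup $K$ of order $e>1$ such that
\begin{equation}\label{eq:hyp}
\text{every subgroup $L\le H$ with $|L/L'|\ge e$ is conjugate to $K$.}
\end{equation}
In particular $K$ is its own centralizer. Implied constants depend only on $H$.

Let $\chi$ be a faithful character of $K$, let $a_1,\dots,a_s\le1$ be integers with sum $0$, and let $W_1,\dots,W_s$ be $H$-modules. A non-zero element $v$ of the tensor product of the $\chi^{a_i}$-eigenspaces of $K$ in the $W_i$ is a \emph{balanced tensor of length $s$} if
\[e^H_Iv=0\quad\text{for all $I\ne\emptyset$ with }\sum_{i\in I}a_i=0.\]

\begin{theorem}\label{thm:reduction}
If $N$ is a sufficiently large prime and $\beta^0(H\times C_N)>eN$, then there is a balanced tensor of length at least $\beta^0(H\times C_N)-eN$.
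\end{theorem}

We need three lemmas. The first is in the spirit of the structure theory of long zero-sum free sequences (cf.\ \cite{SC}). The empty sum counts as a subsum.

\begin{lemma}\label{lem:kneser}
Let $\Sigma$ be a sequence over a finite abelian group $A$, let $Z$ be its set of subsums, and put $A_0=\{a\mid a+Z=Z\}$.
\begin{itemize}
\item[(i)] If $r$ terms of $\Sigma$ lie outside $A_0$, then $(r+1)|A_0|\le|A|$.
\item[(ii)] Suppose that $A_0=0$, no term is zero, and $|\Sigma|\ge|A|-u$ with $6u<|A|$. Then $A$ has a generator $g$ such that all but at most $2u$ terms equal $\pm g$.
\item[(iii)] Suppose that $A=\Z/m$ and all subsums have representatives in $[-u,u]$, where $3u<m$. Then the representative of a subsum is the sum of the representatives of its terms.
\end{itemize}
\end{lemma}

\begin{proof}
Kneser's theorem \cite[Chapter 4]{nathanson} says that if $Z=Z_1+\dots+Z_k$, then $|Z|\ge\sum_j|Z_j+A_0|-(k-1)|A_0|$. Taking one set $\{0,g\}$ for each term $g$ gives (i).

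For (ii), take a maximal family of disjoint pairs of terms $g,g'$ with $g'\neq\pm g$, say $r$ pairs. Each pair has four subsums, so $|A|\ge1+|\Sigma|+r$ and $r<u$. The remaining terms equal $\pm g$ for a single $g$, and there are more than $|A|/2$ of them. If $\langle g\rangle\neq A$, their subsums fill $\langle g\rangle$, which gives the contradiction $g\in A_0$.

Part (iii) follows by induction on the number of terms.
\end{proof}

Let $U$ be the regular $H$-module and $R=\C[U]$ the ring of polynomial functions on it. By an \emph{eigenspace} we mean $0$ or a simultaneous eigenspace in $U$ of some subgroup of $H$. There are finitely many of them. Let $\fp_Y\subset R$ be the ideal of the eigenspace $Y$. For $Y\ne0$, let $L_Y$ be the group of all elements acting on $Y$ by scalars, and $\psi_Y$ the resulting character. Let $\fd_Y$ be the product, over $g\in H\setminus L_Y$, of the ideals generated by the $2\times2$ minors of the matrix $(x,gx)$.

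\begin{lemma}\label{lem:alternative}
There is a constant $c=c(H)$ with the following property. If $\fa\subseteq R$ is an ideal and $\mathcal G$ is a set of eigenspaces containing $0$, then at least one of the following holds:
\begin{itemize}
\item[(a)] $\prod_{Y\in\mathcal G}\fp_Y^c\subseteq\fa$;
\item[(b)] there are an eigenspace $Y\notin\mathcal G$ and homogeneous $f\in R$, $\delta\in\fd_Y$ with $\deg(f\delta)\le c$, $f\fp_Y\subseteq\fa$ and $f\delta\notin\fa$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Y\neq0$ the zero set of $\fp_Y+\fd_Y$ is a union of eigenspaces properly contained in $Y$. By the Nullstellensatz we can fix a product of ideals $\fp_{Y'}$, $Y'\subsetneq Y$, contained in $\fp_Y+\fd_Y$.

Start from $\fp_U=0\subseteq\fa$. Suppose that a product $\fb\fp_Y$ of ideals of eigenspaces lies in $\fa$, with $Y\notin\mathcal G$. If $\fb\fd_Y\not\subseteq\fa$, then suitable generators of $\fb$ and $\fd_Y$ give (b). Otherwise replace $\fp_Y$ by the product fixed above; the result still lies in $\fa$. Since dimensions drop, the number of steps and of factors is bounded in terms of $H$. If (b) never occurs, we end with (a).
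\end{proof}

Let $G=H\times C_N$, and let $S$ be the ring of polynomial functions in the vector variables $x_t\in U$, $t\in\Z/N$. A generator of $C_N$ multiplies the coordinates of $x_t$ by $\zeta^t$, where $\zeta$ is a primitive $N$th root of unity. This is the regular representation of $G$, so $\beta^0(G)=\beta(S^G)$ by \cite{schmid}. Write $S_\gamma$ for the component of multidegree $\gamma=(\gamma_t)$, and put $|\gamma|=\sum\gamma_t$. Call $\gamma$ \emph{admissible} if $\sum t\gamma_t=0$ in $\Z/N$. Then $S^G$ is the sum of the $S_\gamma^H$ with $\gamma$ admissible.

The product used in the next proof is similar to the one in Fogarty's proof of the Noether bound \cite{fogarty}.

\begin{lemma}\label{lem:descent}
Let $Y\neq0$ be an eigenspace, $H_0\le H$ and $\gamma_t\ge|H|$. With $\fp_Y$ and $\fd_Y$ written in the variable $x_t$, we have
\[\fd_Y\,S_\gamma^{H_0\cap L_Y}\subseteq S_\gamma^{H_0}S+\fp_YS.\]
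\end{lemma}

\begin{proof}
A generator of $\fd_Y$ has the form $\delta(x)=\prod_{g\notin L_Y}D_g(x,gx)$ with alternating bilinear forms $D_g$. The space $S_\gamma$ is spanned by products $u(x_t)f(x)$ of monomials, where $\deg u=|H\setminus L_Y|$. Put
\[\Phi(x)=\sum_{h\in H_0}f(hx)\prod_{g\notin L_Y}D_g(hx_t,gx_t).\]
Expanding in the second arguments of the $D_g$ shows that $\Phi\in S_\gamma^{H_0}S$. The terms with $h\notin L_Y$ vanish. So for $x_t\in Y$ we have
\[u(x_t)\Phi(x)=\delta(x_t)\sum_{h\in H_0\cap L_Y}(uf)(hx).\]
The sums on the right span $S_\gamma^{H_0\cap L_Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $m=eN$ and $d=\beta^0(G)>m$. There is a non-zero $G$-invariant linear form $\lambda$ on $S$, supported on a single $S_\alpha$ with $|\alpha|=d$, such that
\begin{equation}\label{eq:lambda}
\lambda(S_\gamma^HS)=0\quad\text{for all admissible $\gamma$ with }0<|\gamma|<d.
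\end{equation}

By \cite[Proposition 1.6]{CD-large} we have $(S_+^{C_N})^{|H|+1}\subseteq S^G_+S_+$. Hence the zero-sum sequence over $\Z/N$ with multiplicities $\alpha_t$ has no $|H|+1$ disjoint non-empty zero-sum subsequences. So $\alpha_0\le|H|$ and $\min(\alpha_t,\alpha_{-t})\le|H|$. Every set of at least $8\sqrt N$ residues modulo the prime $N$ has a non-empty zero-sum subset \cite{EH}, so only $O(\sqrt N)$ of the $\alpha_t$ are non-zero.

Call $t$ \emph{heavy} if $\alpha_t>c+2|H|$. Then $t\ne0$, and $-t$ is not heavy. Changing the generator of $C_N$, we may assume that $\alpha_1$ is maximal, so that $1$ is heavy. Call an eigenspace $Y\neq0$ \emph{good} if $\psi_Y$ has order at least $e$. By \eqref{eq:hyp}, $L_Y$ is then conjugate to $K$ and $\psi_Y$ is faithful. Let $\mathcal G$ consist of $0$ and the good eigenspaces, and put $\fj=\prod_{Y\in\mathcal G}\fp_Y^c$. For a linear form $\mu$ on $S$ put
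\[\fa_t(\mu)=\{f\in R\mid\mu(f(x_t)S)=0\}.\]

\textbf{A.} \emph{We claim that $\alpha_1\ge m-O(\sqrt N)$ and $\fj\subseteq\fa_1(\lambda)$.}

Run through the heavy $t$, starting with $t=1$ and $\mu=\lambda$. At each step apply Lemma~\ref{lem:alternative} to $\fa_t(\mu)$ and the set $\{0\}$. Alternative (a) is impossible since $\alpha_t>c$. We make one exception: if $\fj\not\subseteq\fa_1(\lambda)$, we use the set $\mathcal G$ at $t=1$. In all cases (b) provides $Y_t,f_t,\delta_t$. Replace $\mu$ by the non-zero form $w\mapsto\mu(f_t(x_t)\delta_t(x_t)w)$.

The final $\mu$ is supported on some $S_{\alpha'}$ with $\alpha_t-c\le\alpha'_t\le\alpha_t$, and $\fp_{Y_t}\subseteq\fa_t(\mu)$ for all heavy $t$. Put $L=\bigcap_tL_{Y_t}$. Start from \eqref{eq:lambda} and use Lemma~\ref{lem:descent} at each step, with $H_0$ the intersection of the earlier groups $L_{Y_t}$. This gives
\begin{equation}\label{eq:mu}
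\mu(S_\gamma^LS)=0\quad\text{if $\gamma$ is admissible, $|\gamma|<d$, and $\gamma_t\ge|H|$ for all heavy $t$.}
\end{equation}

Let $A=\mathrm{Hom}(L,\C^\times)\times\Z/N$, written additively. By \eqref{eq:hyp} we have $|A|\le m$. For heavy $t$ put $g_t=(\psi_{Y_t}|_L,t)\in A$. Let $\Sigma$ contain each $g_t$ with multiplicity $\alpha_t'-|H|-1\ge|H|$. Then $|\Sigma|\ge m-O(\sqrt N)$.

The element $-|H|\sum_tg_t$ is not a subsum of $\Sigma$. Otherwise there would be $\gamma\le\alpha'$ as in \eqref{eq:mu}, supported on the heavy $t$, with $\sum\gamma_tg_t=0$. Each element of $S_\gamma$ would agree with its $L$-average on $\prod_tY_t$. So $\mu$ would vanish on $S_\gamma S\supseteq S_{\alpha'}$, which is absurd.

Now apply Lemma~\ref{lem:kneser}(i). If $N$ divides $|A_0|$, then fewer than $e$ terms lie outside $A_0$. Then all $g_t$ lie in $A_0\subseteq Z$, contrary to the last paragraph. So $N\nmid|A_0|$, and no term lies in $A_0$. It follows that $A_0=0$ and $|A|=m$.

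By Lemma~\ref{lem:kneser}(ii), and since $t$ and $-t$ are never both heavy, $g_1$ generates $A$ and $\alpha_1\ge m-O(\sqrt N)$. In particular $Y_1$ is good, so the exception did not occur. This proves the claim.

\textbf{B.} From now on all ideals of $R$ are written in the variable $x_1$. Distinct good eigenspaces meet only in $0$, as we see by applying \eqref{eq:hyp} to the stabilizer of a common line. By the Chinese remainder theorem the map
\begin{equation}\label{eq:crt}
R/\fj\longrightarrow\bigoplus_{Y\text{ good}}R/\fp_Y^c
\end{equation}
is an isomorphism away from the origin. Hence it is bijective in all degrees $\ge k$, for some $k=k(H)\ge1$. By \textbf{A} there is a unique decomposition $\lambda=\sum_Y\lambda_Y$ into forms supported on $S_\alpha$ with $\lambda_Y(\fp_Y^cS)=0$.

The group $G$ permutes these forms, so we may fix $Y$ with $\lambda_Y\neq0$ and $L_Y=K$. Then $\lambda_Y$ is $K\times C_N$-invariant. An element of $H$ preserving $Y$ centralizes $K$, hence lies in $K$. For admissible $\gamma\neq0$ we claim that
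\begin{align}
\lambda_Y(S_\gamma^HS)&=0\quad\text{if }\gamma_1\le\alpha_1-k,\label{eq:locH}\\
\lambda_Y(S_\gamma^KS)&=0\quad\text{if }k\le\gamma_1\le\alpha_1-k.\label{eq:locK}
\end{align}
For a multihomogeneous $f$ of degree at least $k$ in $x_1$, use \eqref{eq:crt} to choose $f^\circ$ of the same multidegree, congruent to $f$ modulo $\fp_Y^c$ and to $0$ modulo $\fp_{Y'}^c$ for the other good $Y'$. If $f\in S^H_\gamma$ and $w\in S_{\alpha-\gamma}$, then $\lambda_Y(fw)=\lambda(fw^\circ)=0$. This proves \eqref{eq:locH}. If $f\in S_\gamma^K$, then $f$ is congruent modulo $\fp_Y^c$ to the $H$-invariant $\frac1e\sum_{h\in H}h\cdot f^\circ$. So \eqref{eq:locK} follows from \eqref{eq:locH}.

\textbf{C.} Choose coordinates on $U$ that are $K$-eigenvectors. The coordinates of $x_1$ not vanishing on $Y$ have a common character, which generates the character group of $K\times C_N$. Identify this group with $\Z/m$ so that they have weight $1$. Every coordinate of $x_t$ then has weight congruent to $t$ modulo $N$.

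Let $w$ be a monomial with $\lambda_Y(w)\ne0$. It has weight $0$, and it contains $h\ge\alpha_1-c$ variables of weight $1$, counted with multiplicity. By \eqref{eq:locK}, no divisor of $w$ of weight $0$ contains between $k$ and $h-k$ of these. So all subsums of the other weights have representatives in the open interval $(-k,\,m-h+k)$, which contains $0$ and has length $O(\sqrt N)$.

Represent the weights by these integers. By Lemma~\ref{lem:kneser}(iii) the weights of all variables of $w$ add up to $m$, and the negative ones add up to $-a$ with $0\le a<k$. If $s_0$ of the variables have non-positive weight, then
\[d\le m+a+s_0.\]

Write $w=z_1\cdots z_sw'$, where $s=s_0+a$ and the $z_i$ are these $s_0$ variables together with $a$ variables of weight $1$. Let $z_i$ be a coordinate of $x_{t_i}$, of weight $a_i$. Then $a_i\le1$ and $\sum a_i=0$. Define a non-zero tensor $v\in U^{\otimes s}$ by
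\[v(\ell_1,\dots,\ell_s)=\lambda_Y\bigl(\ell_1(x_{t_1})\cdots\ell_s(x_{t_s})w'\bigr),\qquad\ell_i\in U^*.\]

Suppose this value is non-zero for some coordinates $\ell_i$. The argument above applies to the corresponding monomial. So the weight of $\ell_i(x_{t_i})$ is an integer of size $O(\sqrt N)$ congruent to $a_i$ modulo $N$, and it equals $a_i$. Thus $v$ lies in the tensor product of the $\psi_Y^{a_i}$-eigenspaces. Finally, if $I\ne\emptyset$ and $\sum_Ia_i=0$, then $\sum_It_i=0$, and \eqref{eq:locH} gives $e_I^Hv=0$. So $v$ is balanced, of length $s\ge d-m$.
\end{proof}

\subsection{Spherical functions of $PGL_2(\F_{23})$}\label{sec:spherical}

Identify $\Omega=PGL_2(\F_{23})$ with the special orthogonal group of the standard scalar product on $\F_{23}^3$. It is transitive on the $506$ unit vectors. The stabilizer $T$ of a unit vector $z_0$ is cyclic of order $24$. The stabilizer $M$ of $\{\pm z_0\}$ is the normalizer of $T$ and is dihedral of order $48$. Dickson's list of the subgroups of $PGL_2(\F_q)$ gives the following facts:
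\begin{itemize}
\item a subgroup not conjugate to $T$ has abelianization of order less than $24$;
\item two distinct conjugates of $T$ generate $\Omega$;
\item the only non-trivial linear character of $\Omega$ has order two, and is non-trivial on $T$.
\end{itemize}

By Witt's theorem the orbit of a pair of unit vectors is determined by their scalar product. So all these orbits are symmetric, and an irreducible complex $\Omega$-module has at most one $T$-fixed vector up to scalars.

\begin{proposition}\label{prop:triple}
Consider $\Omega$-free tensors $y_1\otimes\dots\otimes y_r$ in which every $y_j$ is fixed by $M$. Over $\C$ the maximal value of $r$ is $2$. In characteristic $43$ there is such a tensor with $r=3$.
\end{proposition}

\begin{proof}
Let $X=\Omega/M$ be the set of the $253$ pairs $\pm z$ of unit vectors. An $M$-invariant function on $X$ is an even function of $c=z\cdot z_0$. The value $c=\pm1$ is taken at one point, $c=0$ at $12$ points, and each other value $\pm c$ at $24$ points. Summation over the unit vectors orthogonal to $z$ is an $\Omega$-endomorphism $\Delta$ of $\C^X$. On $M$-invariant functions it is given by $(\Delta f)(1)=24f(0)$ and
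\[(\Delta f)(c)=\sum_{c'\in\F_{23}}\Bigl(1+\Bigl(\frac{1-c^2-c'^2}{23}\Bigr)\Bigr)f(c')\qquad(c\neq\pm1),\]
where the inner bracket is the Legendre symbol.

Define functions $A_k$ for $k=1,\dots,5$ and $B_k$ for $k=1,3,\dots,11$ by the table below, in which $a_j=2\cos(2\pi jk/11)$ and $b_j=2\cos(2\pi jk/24)$. The entries are values of the classical Legendre and Soto-Andrade sums, see \cite{kable,terras}.
\[
\begin{array}{c|l|l}
c&A_k&B_k\\ \hline
1&24&24\\
0&4a_1+4a_2+4a_3&2+2b_1-2b_2+2b_3+2b_4+2b_5\\
2&2a_3-a_5&-2b_1-2b_3-2b_4+2b_5\\
3&-2a_2+2a_3-a_4+2a_5&2b_2+2b_3\\
4&2-2a_2+2a_4&-2-2b_2+2b_4+b_5\\
5&-2a_1+a_2+2a_5&2b_1-2b_2-2b_4\\
6&-2a_1+2a_2+a_3&-2b_1+2b_4-2b_5\\
7&a_1+2a_4-2a_5&2b_3-2b_4-2b_5\\
8&-2+2a_1-2a_3+2a_5&2-2b_1-b_2\\
9&2+2a_2-2a_3&-2+2b_2+b_3+2b_5\\
10&2+2a_1-2a_4&-2+b_1-2b_3-2b_5\\
11&-2+2a_4&2+2b_1+2b_2-2b_3+b_4
\end{array}
\]

Substitution shows that these functions and the constant $24$ satisfy $\Delta f=f(0)f$, with twelve distinct eigenvalues. So they are the $M$-fixed vectors of the twelve irreducible summands $W_f$ of $\C^X$. These summands are self-dual and pairwise non-isomorphic. With the standard bilinear form $\langle\ ,\ \rangle$ on $\C^X$, the usual formulas for spherical functions read
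\[\langle f,gf\rangle=\tfrac1{24}\langle f,f\rangle f(z_0\cdot gz_0),\qquad \dim W_f=\frac{253\cdot576}{\langle f,f\rangle}.\]
The dimension is $24$ for each $A_k$ and $22$ for each $B_k$.

Over $\C$ we may assume that the $y_j$ are among these twelve functions. The conditions $e_Iy=0$ with $|I|\le2$ say exactly that they are non-constant and distinct. In particular $r=2$ occurs. For $y=f_1\otimes f_2\otimes f_3$ and $\bar y=e_{\{1,2,3\}}y$ we have
\begin{equation}\label{eq:tau}
\langle\bar y,\bar y\rangle=\frac{\langle y,y\rangle}{253\cdot576}\,\tau,\qquad
\tau=576+\frac12(f_1f_2f_3)(0)+\sum_{c=2}^{11}(f_1f_2f_3)(c).
\end{equation}

Galois conjugation multiplies the indices of the $A_k$ by a unit modulo $11$ and, independently, those of the $B_k$ by a unit modulo $24$, indices being taken up to sign. The $165$ triples of distinct non-constant functions fall into $18$ orbits. Here is one triple from each orbit, with $\tau$ rounded to one decimal place.
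\[
\begin{array}{lr|lr|lr}
A_1A_2A_3&611.1&A_2B_1B_3&536.9&B_1B_3B_5&805.2\\
A_1A_2A_4&659.8&A_1B_1B_5&1057.9&B_1B_3B_7&706.8\\
A_1A_2B_1&260.8&A_1B_1B_7&1022.5&B_1B_3B_9&185.7\\
A_1A_2B_3&936.7&A_1B_1B_9&957.8&B_1B_3B_{11}&1041.5\\
A_1A_4B_1&421.5&A_2B_1B_{11}&982.4&B_1B_5B_7&990.5\\
A_1A_4B_3&752.9&A_1B_3B_9&222.0&B_1B_7B_9&1058.0
\end{array}
\]
None of these vanishes, so $r=3$ is impossible over $\C$.

For $y=A_1\otimes B_1\otimes B_5$ the exact value, with $a_j=2\cos(2\pi j/11)$, is
\begin{align*}
\tau={}&528-16a_1+130a_2-54a_3-46a_4-14a_5\\
&+\sqrt6\,(-40+36a_1+20a_2+20a_3+4a_4-60a_5).
\end{align*}
There is a ring homomorphism $\Z[a_1,\sqrt6]\to\F_{43}$ with $(a_1,\dots,a_5)\mapsto(9,-7,14,4,22)$ and $\sqrt6\mapsto-7$. It sends $\tau$ to the class of $-1774+7\cdot880=43\cdot102$, which is zero. So $\tau$ lies in the maximal ideal of the local ring $\mathcal O$ of some prime above $43$ in the $264$th cyclotomic field.

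The order $|\Omega|=2^4\cdot3\cdot11\cdot23$ is a unit in $\mathcal O$. Hence the lattices $W_f\cap\mathcal O^X$ are orthogonal direct summands of $\mathcal O^X$. Likewise the invariants form an orthogonal direct summand of the tensor product of the three lattices belonging to $y$.

We compute the rank of this summand. A character of degree $24$ vanishes on the non-identity elements of non-split tori, and a character of degree $22$ on those of split tori. On the $528$ elements of order $23$ they take the values $1$ and $-1$, respectively. So the rank is $(24\cdot22^2+528)/|\Omega|=1$.

Therefore $\bar y=\theta z$, where $\theta\in\mathcal O$ and $\langle z,z\rangle$ is a unit. By \eqref{eq:tau}, $\theta$ lies in the maximal ideal. The reduction of $y$ is non-zero, since each factor takes the value $24$. It is thus a free tensor in characteristic $43$.
\end{proof}

\subsection{The groups of Theorem~\ref{thm:main}}\label{sec:family}

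Let $n>43$, and put $F=C_P\rtimes C_n$, $H=\Omega\times F$ and $K=T\times C_P$. The group $K$ is cyclic of order $e=24P$.

Condition \eqref{eq:hyp} holds. Indeed, for $L\le H$ the order $|L/L'|$ is at most the product of the orders of the abelianizations of $L\cap\Omega$ and of the image of $L$ in $F$. These are at most $24$ and $P$. If both bounds are attained, then $L\cap\Omega$ is conjugate to $T$ and the image is $C_P$. Since $P\nmid|\Omega|$, the group $L$ is then conjugate to $K$.

\begin{proposition}\label{prop:balanced}
If the prime $n$ is sufficiently large, then every balanced tensor for $(H,K)$ has length at most $2n+1$.
\end{proposition}

\begin{proof}
Equip all modules with invariant Hermitian products. There is $0<\rho<1$ such that $|\langle u',gu\rangle|\le\rho$ whenever $g\in\Omega\setminus M$ and $u,u'$ are unit vectors in the same $T$-eigenspace of a non-linear irreducible $\Omega$-module. Otherwise, by compactness, $T$ and $g^{-1}Tg$ would have a common eigenvector, although they generate $\Omega$. Let $C$ be the largest integer with $|\Omega|\rho^C\ge1$. It does not depend on $n$ or $P$.

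Let $v$ be a balanced unit tensor of length $s$. We may assume that the $W_i$ are irreducible. Call $i$ \emph{large} if $\Omega$ does not act on $W_i$ by scalars, and \emph{small} otherwise. If $a_i=1$, then $i$ is large. If $i$ is small and $a_i=0$, then $W_i$ is a character of the quotient $C_n$. No non-empty family of these characters has trivial product, so there are at most $n-1$ small indices with $a_i=0$.

\textbf{A.} Suppose first that some $a_i$ equals $1$, and let $r$ be the number of large indices. Consider $\langle v,gv\rangle$ for $g=(g_1,g_2)\in H$. It equals $1$ for $g\in K$. It vanishes if $g_2\notin C_P$ or $g_1\in M\setminus T$, because $g$ then moves the $\chi$-eigenspace of $W_i$ into a different eigenspace of $C_P$ or of $T$. In all other cases its absolute value is at most $\rho^r$. Therefore
\[0=\Bigl|\sum_{g\in H}\langle v,gv\rangle\Bigr|\ge P(24-|\Omega|\rho^r),\]
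and $r\le C$. Since $\sum a_i=0$, at most $r$ of the $a_i$ are negative. Hence $s\le2C+n-1\le2n+1$.

\textbf{B.} Now let all $a_i$ be $0$. Each $W_i^K$ is one-dimensional, so $v=y_1\otimes\dots\otimes y_s$, and $v$ is $H$-free. Suppose that $s\ge2n+2$. After shortening $v$ we have $s=2n+2$. The group $(M\times F)/K\cong C_{2n}$ acts on $y_i$ by a character $w_i\in\Z/2n$. Call $I\neq\emptyset$ a \emph{block} if $\sum_Iw_i=0$. Then $y_I=\bigotimes_Iy_i$ is fixed by $M\times F$.

\emph{There are no three disjoint blocks.} Otherwise we could discard the other factors, merge each block into one factor, and project it to an irreducible summand. The group $F$ acts trivially on these summands, since it fixes a non-zero vector in each. The resulting tensor would contradict Proposition~\ref{prop:triple}.

\emph{A block contains at most $C$ large indices.} If it contains $r$ of them, then $\sum_{g\in H}\langle y_I,gy_I\rangle=0$ gives $0\ge48-|\Omega|\rho^r$, as in \textbf{A}.

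There are at least $n+3$ large indices. Choose a set $J$ of $C+1$ or $C+2$ of them such that $\sum_Jw_i$ is even. Let $\Sigma$ consist of the $w_i\notin\{0,n\}$ with $i\notin J$. Six terms in $\{0,n\}$ would give three disjoint blocks, so $|\Sigma|\ge2n-C-5$.

No block contains $J$, so the even residue $-\sum_Jw_i$ is not a subsum of $\Sigma$. In the notation of Lemma~\ref{lem:kneser} this forces $A_0\subseteq\{0,n\}$, as $n$ is prime. Part (i) of that lemma then gives $A_0=0$. By part (ii), all but a bounded number of the $w_i$ equal $\pm g$ for a generator $g$. One of the two signs occurs at most twice, since there are no three disjoint blocks.

After an automorphism of $\Z/2n$ we may therefore assume that exactly $h\ge2n-O(1)$ of the $w_i$ equal $1$, with an absolute implied constant. These indices are large, because small indices have even $w_i$. No block contains more than $C$ of them. So $h<2n$, and all subsums of the other $2n+2-h$ terms have representatives in $[-C,\,2n-1-h]$.

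By Lemma~\ref{lem:kneser}(iii), at most $2n-1-h$ of those terms have a positive representative. So at least three of them lie in $[-C,0]$. Completing each with at most $C$ terms equal to $1$ gives three disjoint blocks, a contradiction.
\end{proof}

\begin{proposition}\label{prop:beta}
For $G$ as in Theorem~\ref{thm:main} and $m=24PN$ we have $\beta^0(G)=m+2n+1$ and $\beta^{43}(G)\ge m+2n+2$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:reduction} and Proposition~\ref{prop:balanced} give $\beta^0(G)\le m+2n+1$.

The subgroup $\widetilde M=M\times F\times C_N$ has the cyclic normal subgroup $\widetilde K=K\times C_N$ of order $m$, with factor group $C_{2n}$. In every non-modular characteristic we have
\[\beta(\widetilde M)\ge\beta(\widetilde K)+\beta(\widetilde M/\widetilde K)-1=m+2n-1\]
by \cite{CD-lower}. So there is an $\widetilde M$-free tensor $u$ of length $m+2n-2$. Embed its factors in the induced $G$-modules.

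Let $y$ be a tensor from Proposition~\ref{prop:triple}, of length $2$ in characteristic $0$ and of length $3$ in characteristic $43$. Let $G$ act on its factors through $\Omega$. Then $u\otimes y$ is $G$-free. Indeed, if $I$ contains a position of $u$, then $e_I^{\widetilde M}(u\otimes y)=0$ and $e_I^G=e_I^Ge_I^{\widetilde M}$. For the other sets $I$ we use the freeness of $y$. Both lower bounds now follow from Lemma~\ref{lem:free}.
\end{proof}

\section{Davenport constants}\label{sec:davenport}

Together with Proposition~\ref{prop:beta}, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
$\mathsf d(G)\ge m+2n+1$.
\end{proposition}

\begin{proof}
Let $g$ generate $\widetilde K$, and let $u\in\widetilde M$ map to a generator of $\widetilde M/\widetilde K$. Choose $h_1,h_2,h_3\in\Omega$ with $z_0\cdot h_jz_0$ equal to $0,2,3$, respectively. Consider the sequence consisting of $m-1$ copies of $g$, of $2n-1$ copies of $u$, and of $h_1,h_2,h_3$.

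Suppose that a non-empty subsequence has product $1$ in some order. If it contains no $h_j$, then reduction modulo $\widetilde K$ shows that it contains no $u$. This is impossible, as $g$ has order $m$.

Otherwise apply the partial products to the point $\pm z_0$ of $X=G/\widetilde M$. We get a closed walk with one step for each $h_j$ used, and the endpoints of that step have scalar product $\pm z_0\cdot h_jz_0$. The numbers $0,1,2,3$ are distinct up to sign, so the walk cannot have one or two steps. With three steps we get three unit vectors with Gram determinant $1-2^2-3^2=11$ in $\F_{23}$. But the Gram determinant of three vectors of $\F_{23}^3$ is a square, and $11$ is not. So the sequence is product-one free.
\end{proof}

\section{Observations and open questions}\label{sec:open}

By Knop's theorem quoted in the introduction, each group of Theorem~\ref{thm:main} satisfies $\beta^p(G)\le\mathsf d(G)$ for all but finitely many $p$.

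A folklore conjecture reported by Wehlau (see \cite[Section 4.3]{CDS}) states that the degree bound for the invariants of a permutation representation is the same in all non-modular characteristics. Theorem~\ref{thm:main} refutes it, since a sum of sufficiently many regular representations attains both $\beta^0(G)$ and $\beta^{43}(G)$. The recent counterexamples of Anwar \cite{anwar} to other conjectures of Wehlau concern the modular case.

The groups of Theorem~\ref{thm:main} are not solvable, and we have not made the lower bounds on $n$ and $N$ explicit. The proofs show only that each expected relation fails by at least one. They leave the following questions open.

\begin{problem}
Can $\mathsf d(G)-\beta^0(G)$ be arbitrarily large? Does $\mathsf d(G)+1\le\beta(G)$ hold for solvable groups?
\end{problem}

\begin{problem}
For which primes $p$ is there a group $G$ of order prime to $p$ with $\beta^p(G)>\beta^0(G)$? Can the difference be arbitrarily large?
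\end{problem}

\end{document}
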